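\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Transmission problems with large data]{Transmission problems with large data for the Navier-Stokes and Darcy-Forchheimer-Brinkman systems on compact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a transmission problem that couples the Navier-Stokes and Darcy-Forchheimer-Brinkman systems across a Lipschitz interface in a compact Riemannian manifold of dimension $m$. Kohr, Mikhailov and Wendland solved it for small data and $m\in\{2,3\}$, with velocities in $H^{s+1/2}$, $0<s<1$. We show that the exact range for such a result is $s\ge (m-3)/2$. In this range the solution set is non-empty and compact for all data and all geometries if and only if the Forchheimer coefficient $k$ is positive and the convection and transmission parameters satisfy $\beta=\mu^2$. For arbitrary $\beta$ and $\mu$, data of any size admit a solution once $k$ is large, under a flux condition that is needed only for disconnected interfaces in dimensions $3$ and $4$.
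\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $m\ge2$. Let $\Omega_+\subset M$ be a Lipschitz domain with boundary $\Gamma$, and let $\Omega_-:=M\setminus\overline{\Omega}_+$ be non-empty. Write ${\bf L}:=2\Def^*\Def$, where $\Def$ is the deformation operator, and let $d$, $\delta$ and $\nabla$ be the exterior derivative, its adjoint and the Levi-Civita connection. We consider the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
{\bf L}u_++Vu_++k|u_+|u_++\beta\nabla_{u_+}u_++d\pi_+=\tilde f_+,\quad \delta u_+=0&\text{in }\Omega_+,\\
{\bf L}u_-+\nabla_{u_-}u_-+d\pi_-=\tilde f_-,\quad \delta u_-=0&\text{in }\Omega_-,\\
\mu\gamma_+u_+-\gamma_-u_-=h,\qquad {\bf t}^+-{\bf t}^-+\cP\gamma_+u_+=r&\text{on }\Gamma .
\end{array}\right.
\end{equation}
The first line is the {\it generalized Darcy-Forchheimer-Brinkman system}, a model of flow in a porous medium, and the second is the {\it Navier-Stokes system} for the adjacent free fluid. Here $\gamma_\pm$ are the traces, ${\bf t}^\pm$ are the tractions, $\mu>0$ and $k,\beta\in\R$ are constants, and $V$, $\cP$ are $L^\infty$ fields of endomorphisms of $TM$ on $\Omega_+$ and $\Gamma$, respectively. The velocities are sought in $H^{s+\frac12}(\Omega_\pm)$ with $s\in(0,1)$.

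Mitrea and Taylor \cite{MT} and Dindo\v s and Mitrea \cite{DM} developed layer potential methods for the Dirichlet problem for the Stokes and Navier-Stokes systems in Lipschitz domains on compact manifolds. Mitrea and Wright \cite{MW} treated linear transmission problems in $\R^n$. Kohr, Lanza de Cristoforis, Mikhailov and Wendland \cite{KLMW} coupled the Stokes and Darcy-Forchheimer-Brinkman systems in $\R^3$, for small data.

Problem \eqref{P} is due to Kohr, Mikhailov and Wendland \cite{KMW}. Their main result, \cite[Theorem 5.2]{KMW}, gives for small data a solution that is unique among small solutions. It assumes that $m\in\{2,3\}$, that $M$ has no non-trivial Killing field, that $\Omega_-$ is connected, and that $V$, $\cP$ are symmetric with $V\ge0$ and $\cP$ uniformly positive. Kohr and Wendland \cite{KW1,KW2} later developed a variational approach for non-smooth coefficients on manifolds. Kohr, Nistor and Wendland \cite{KNW1} allowed Killing fields, in the presence of a potential, in the linear theory on smooth domains, and in \cite{KNW2} they solved a nonlinear Dirichlet problem with small data on domains with cylindrical ends.

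For the anisotropic Navier-Stokes system in Euclidean domains, Kohr, Mikhailov and Wendland \cite{KMW2,KMW3} obtained $H^1$ solutions of transmission problems from the Leray-Schauder theorem. Those problems contain no Forchheimer term, and non-homogeneous data are treated by the Leray-Hopf inequality, which requires conditions on the fluxes through the boundary components (see \cite{Galdi}). Korobkov, Pileckas and Russo \cite{KPR} removed such conditions for the planar Dirichlet problem; see Zhang \cite{Zhang} for Lipschitz domains. We know of no earlier result for \eqref{P} with $k\neq0$ and large data.

In this paper we remove the smallness assumption from \cite[Theorem 5.2]{KMW}. We call $s\in(0,1)$ {\it admissible} if $s\ge(m-3)/2$. Thus every $s$ is admissible for $m\in\{2,3\}$, and every $s\ge\frac12$ for $m=4$. For admissible $s$ we prove the following.
\begin{itemize}
\item If $k>0$ and $\beta=\mu^2$, then \eqref{P} has a non-empty compact set of solutions for {\it all} data (Theorem \ref{large}). There is no condition on the fluxes of $h$ through the individual components of $\Gamma$, on Killing fields, on the connectedness of $\Omega_-$, or on the symmetry and sign of $V$ and $\cP$.
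\item For all $\beta$ and $\mu$, any given data admit a solution when $k$ is large enough. If $m\ge3$ and $\Gamma$ is disconnected, we assume here that $h$ has no flux through any component of $\Gamma$ (Theorem \ref{general}).
\item The conditions $k>0$ and $\beta=\mu^2$ are necessary for the first statement to hold in all geometries (Theorem \ref{iff}).
\end{itemize}
We also show that, for symmetric non-negative $V$ and $\cP$, the conclusion of \cite[Theorem 5.2]{KMW} holds if and only if $s$ is admissible and no non-trivial Killing field is annihilated by both $V$ and $\cP$ (Theorem \ref{small}).

One question remains open. For $k\ne0$ our counterexamples have unbounded solution sets. We do not know whether the solution set can be empty when $k>0$ and $\beta\ne\mu^2$.

The linear theory rests on the translation method of Savar\'e \cite{Sav} rather than on layer potentials. Rough data are split into a small part and a regular part, as Maru\v si\'c-Paloka \cite{MP} and Kim \cite{Kim} did for very weak solutions. The jump $h$ is extended into the porous region, where the Forchheimer term controls it whatever its fluxes are. When $\beta\ne\mu^2$, the energy identity contains a flux of kinetic energy through $\Gamma$, as it does under the do-nothing boundary condition \cite{HRT}. Our examples for that case are close in spirit to the multiple solutions found for that condition by Lanzend\"orfer and Hron \cite{LH}.

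\section{Preliminaries}

The set $\Omega_+$ is connected, $\Omega_-$ need not be, and $M$ need not be orientable. The unit normal $\nu$ on $\Gamma$ points out of $\Omega_+$. Vector fields are identified with one-forms. We always write
\[
\tau:=s-\tfrac12\in\left(-\tfrac12,\tfrac12\right),
\]
and call $\tau$ admissible when $s$ is, that is, when $\tau\ge(m-4)/2$.

\subsection{Sobolev spaces and related results}
We use the same symbols for spaces of functions and of tensor fields. The norm of $H^t(M)$ is $\|\cdot\|_t$, and $\widetilde H^{-t}(\Omega_\pm)=(H^t(\Omega_\pm))'$ consists of the elements of $H^{-t}(M)$ supported in $\overline\Omega_\pm$. Recall from \cite[Section 2]{KMW} that extension by zero identifies $H^\tau(\Omega_\pm)$ with $\widetilde H^\tau(\Omega_\pm)$, so that $H^\tau(M)=H^\tau(\Omega_+)\times H^\tau(\Omega_-)$. Recall also that the traces $\gamma_\pm:H^{1+\tau}(\Omega_\pm)\to H^s(\Gamma)$ are bounded and have bounded right inverses.

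Let $\cH_\tau:=H^{1+\tau}(\Omega_+)\times H^{1+\tau}(\Omega_-)$ be the space of piecewise Sobolev vector fields, with norm also denoted by $\|\cdot\|_{1+\tau}$. Derivatives of its elements are taken separately in $\Omega_+$ and $\Omega_-$, and $[v]:=\gamma_+v-\gamma_-v$. A field $v\in\cH_\tau$ belongs to $H^{1+\tau}(M)$ exactly when $[v]=0$. Put
\begin{gather*}
Z_\tau:=\{v\in\cH_\tau:\delta v=0\},\qquad W_\tau:=\{v\in Z_\tau:[v]=0\},\\
H^\tau_*(M):=\{\pi\in H^\tau(M):\la\pi,1\ra_{\Omega_+}=0\},\qquad
H^s_\nu(\Gamma):=\{h\in H^s(\Gamma):\la h,\nu\ra_\Gamma=0\}.
\end{gather*}
The spaces of solutions $(u,\pi)$ and of data $(\tilde f_+,\tilde f_-,h,r)$ are, as in \cite{KMW},
\[
\cX_s:=\cH_\tau\times H_*^\tau(M),\qquad
\cY_s:=\widetilde H^{\tau-1}(\Omega_+)\times\widetilde H^{\tau-1}(\Omega_-)\times H^s_\nu(\Gamma)\times H^{s-1}(\Gamma).
\]
By the Hodge decomposition, smooth fields are dense in $W_\tau$, and an element of $H^{\tau-1}(M)$ that vanishes on $W_{-\tau}$ equals $d\pi$ for a unique $\pi\in H_*^\tau(M)$.

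We need the Sobolev product rule (see \cite[Section 4.4]{RS}):
\begin{equation}\label{prod}
\Big|\int_Mf_1f_2f_3\Big|\le C\prod_{i=1}^3\|f_i\|_{t_i}\quad\text{if }\ t_1+t_2+t_3\ge\frac m2\ \text{ and }\ t_i+t_j>0\ \text{ for } i\ne j .
\end{equation}
We also need a standard variant of \cite[Lemma 2.7]{KMW}.

\begin{lem}\label{fred}
Let $E_2\subset E_1$ and $F_2\subset F_1$ be continuous inclusions of Banach spaces, the second one dense. Let $T$ be Fredholm of index zero from $E_j$ to $F_j$ for $j=1,2$. If $x\in E_1$ and $Tx\in F_2$, then $x\in E_2$.
\end{lem}
\begin{proof}
Let $N_j$ be the kernel of $T$ in $E_j$, and $N_j^*\subset F_j'$ the annihilator of $TE_j$. Then $N_2\subset N_1$, $N_1^*\subset N_2^*$ and $\dim N_j=\dim N_j^*$, so both inclusions are equalities. Hence $N_2^*$ annihilates $Tx$, and $Tx=Tx'$ with $x'\in E_2$. Finally, $x-x'\in N_1=N_2$.
\end{proof}

\subsection{The deformation operator and the conormal derivative}
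The tensor $\Def w$ is the symmetric part of $\nabla w$, and the fields with $\Def w=0$ are the Killing fields. Korn's inequality reads $\|w\|_1\le C(\|\Def w\|_0+\|w\|_0)$. A Killing field that vanishes on an open set vanishes on $M$, so the usual compactness argument gives
\begin{equation}\label{korn}
\|w\|_1\le C\big(\|\Def w\|_0+\|w\|_{L^2(\Omega_+)}\big),\qquad w\in H^1(M).
\end{equation}

Suppose that $(u,\pi)\in H^{1+\tau}(\Omega_\pm)\times H^\tau(\Omega_\pm)$ and $\tilde f\in\widetilde H^{\tau-1}(\Omega_\pm)$ satisfy ${\bf L}u+Vu+d\pi=\tilde f$ in $\Omega_\pm$. The conormal derivative ${\bf t}_V^\pm(u,\pi;\tilde f)\in H^{s-1}(\Gamma)$ is determined by the Green identity
\begin{equation}\label{green}
\pm\la{\bf t}_V^\pm(u,\pi;\tilde f),\gamma_\pm\phi\ra_\Gamma
=2\la\Def u,\Def\phi\ra_{\Omega_\pm}+\la Vu,\phi\ra_{\Omega_\pm}+\la\pi,\delta\phi\ra_{\Omega_\pm}-\la\tilde f,\phi\ra_{\Omega_\pm}
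\end{equation}
for $\phi\in H^{1-\tau}(\Omega_\pm)$ (see \cite[Definition 2.4, Lemma 2.5]{KMW}). The tractions in \eqref{P} are
\[
{\bf t}^+={\bf t}^+_V\big(u_+,\pi_+;\tilde f_+-k|u_+|u_+-\beta\nabla_{u_+}u_+\big),\qquad
{\bf t}^-={\bf t}^-_0\big(u_-,\pi_-;\tilde f_--\nabla_{u_-}u_-\big),
\]
where the nonlinear terms act on $H^{1-\tau}(\Omega_\pm)$ by integration over $\Omega_\pm$, extended by continuity.

\section{Transmission problems for the Stokes and generalized Brinkman systems}

We replace $u$ by the unknown
\[
v:=(\mu u_+,u_-),
\]
so that the first transmission condition becomes $[v]=h$. Let $a:=\mu^{-1}$ in $\Omega_+$ and $a:=1$ in $\Omega_-$. Define $A,R:\cH_\tau\to H^{\tau-1}(M)$ by
\begin{align*}
\la Av,\phi\ra&:=2\la a\Def v,\Def\phi\ra_M+\la v,\phi\ra_{\Omega_+},\\
\la Rv,\phi\ra&:=\la\mu^{-1}Vv-v,\phi\ra_{\Omega_+}+\mu^{-1}\la\cP\gamma_+v,\gamma_+\phi\ra_\Gamma .
\end{align*}
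The operator $R$ maps $\cH_\sigma$ boundedly to $H^{\tau-1}(M)$ for all $\sigma,\tau\in(-\frac12,\frac12)$, and is therefore compact between any two such spaces. By \eqref{korn} there is $c_0>0$ with
\begin{equation}\label{coer}
\la Aw,w\ra\ge c_0\|w\|_1^2,\qquad w\in W_0.
\end{equation}
Set
\[
X_\tau:=Z_\tau\times H^\tau_*(M),\qquad Y_\tau:=H^{\tau-1}(M)\times H^s_\nu(\Gamma),\qquad \cA(v,\pi):=(Av+d\pi,[v]).
\]
The space $Y_\tau$ is dense in $Y_\sigma$ for $\sigma<\tau$. For an operator $K$ acting on velocities, $\cA+K$ denotes the map $(v,\pi)\mapsto(Av+Kv+d\pi,[v])$. Data in $\cY_s$ determine an element $(F,h)\in Y_\tau$, boundedly, by
\begin{equation}\label{F}
\la F,\phi\ra:=\la\tilde f_+,\phi\ra_{\Omega_+}+\la\tilde f_-,\phi\ra_{\Omega_-}+\la r,\gamma_+\phi\ra_\Gamma .
\end{equation}

Problem \eqref{P} without its nonlinear terms is equivalent to $(\cA+R)(v,\pi)=(F,h)$. Indeed, adding the two identities \eqref{green} gives this equation. Conversely, test fields supported in $\Omega_\pm$ give the two systems, and then \eqref{green} gives the condition on the tractions.

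\begin{thm}\label{lin}
Let $m\ge2$ and $|\tau|<\frac12$. Then $\cA:X_\tau\to Y_\tau$ is an isomorphism.
\end{thm}
\begin{proof}
Given $h\in H^s_\nu(\Gamma)$, choose $E\in\cH_\tau$ with $\gamma_+E=h$ and $E=0$ in $\Omega_-$. The function $\delta E\in H^\tau(M)$ has mean zero, so $\delta E=\delta dq$ for some $q\in H^{2+\tau}(M)$. Then $E-dq\in Z_\tau$ has jump $h$. This reduces the problem to $h=0$. In that case Lemma \ref{savare} gives a unique velocity in $W_\tau$, and the Hodge decomposition gives a unique pressure.
\end{proof}

\begin{assumption}\label{K}
The only Killing field $X$ on $M$ with $VX=0$ a.e.\ in $\Omega_+$ and $\cP X=0$ a.e.\ on $\Gamma$ is $X=0$.
\end{assumption}

\begin{thm}\label{lin2}
Let $m\ge2$ and $|\tau|<\frac12$. Let $V$ and $\cP$ be symmetric and non-negative, and let Assumption \ref{K} hold. Then $\cA+R:X_\tau\to Y_\tau$ is an isomorphism.
\end{thm}
\begin{proof}
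The operator is Fredholm of index zero by Theorem \ref{lin}. By Lemma \ref{fred}, an element $(v,\pi)$ of its kernel has $v\in W_0$. Testing with $v$ gives
\begin{equation}\label{pos}
\la(A+R)v,v\ra=2\int_Ma|\Def v|^2+\mu^{-1}\la Vv,v\ra_{\Omega_+}+\mu^{-1}\la\cP\gamma_+v,\gamma_+v\ra_\Gamma=0 .
\end{equation}
Thus $v$ is a Killing field annihilated by $V$ and $\cP$. Hence $v=0$, and then $\pi=0$.
\end{proof}

\section{Transmission problems for the Navier-Stokes and generalized Darcy-Forchheimer-Brinkman systems}

\subsection{Problem setting and preliminary lemmas}
Put
\[
\rho:=\beta/\mu^2,\qquad\kappa:=k/\mu^2,
\]
and define
\[
\la B(z,v),\phi\ra:=\rho\int_{\Omega_+}\la\nabla_zv,\phi\ra+\int_{\Omega_-}\la\nabla_zv,\phi\ra,\qquad
\la G(v),\phi\ra:=\int_{\Omega_+}|v|\la v,\phi\ra .
\]

\begin{lem}\label{mult}
Let $\sigma$ be admissible, $|\tau|<\frac12$, $z\in\cH_\sigma$, and let $\theta\in L^2(\Omega_+)$ be extended by zero. Then
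\[
\|B(z,v)\|_{\tau-1}+\|B(v,z)\|_{\tau-1}\le C\|z\|_{1+\sigma}\|v\|_{1+\tau},\qquad
\|\theta v\|_{\tau-1}\le C\|\theta\|_{0}\|v\|_{1+\tau},
\]
and the three operators acting on $v$ are compact from $\cH_\tau$ to $H^{\tau-1}(M)$. Moreover,
\[
\|G(v)-G(v')\|_{\tau-1}\le C(\|v\|_{0}+\|v'\|_{0})\|v-v'\|_{1+\tau}.
\]
\end{lem}
\begin{proof}
On each of $\Omega_\pm$, extend the differentiated factor by zero and the other velocity by a Sobolev extension. Then \eqref{prod} with the exponents $(1+\sigma,\tau,1-\tau)$ and $(1+\tau,\sigma,1-\tau)$ gives the first estimate. Since $m\le4$, the exponents $(0,1+\tau,1-\tau)$ give $\||v||\phi|\|_{L^2(\Omega_+)}\le C\|v\|_{1+\tau}\|\phi\|_{1-\tau}$. This implies the other two estimates. If $z$ is smooth on $\overline\Omega_\pm$ and $\theta$ is bounded, the operators take values in $H^{\min(\tau,0)}(M)$ and so are compact. The general case follows by approximation in operator norm.
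\end{proof}

For admissible $\tau$, the argument after \eqref{F} shows that \eqref{P} is equivalent to
\begin{equation}\label{Phi}
\Phi(v,\pi):=\big(Av+Rv+B(v,v)+\kappa G(v)+d\pi,\,[v]\big)=(F,h),
\end{equation}
and $\Phi:X_\tau\to Y_\tau$ is continuous. For $w\in W_0$ we have $\int_M\la\nabla_ww,w\ra=0$, and hence
\begin{equation}\label{flux}
\la B(w,w),w\ra=(\rho-1)\int_{\Omega_+}\la\nabla_ww,w\ra .
\end{equation}

\begin{lem}\label{reg}
Let $\sigma<\tau$ be admissible.
\begin{itemize}
\item[(i)] If $x\in X_\sigma$ and $\Phi(x)\in Y_\tau$, then $x\in X_\tau$.
\item[(ii)] If $x_n\to x$ in $X_\sigma$ and $\Phi(x_n)$ converges in $Y_\tau$, then $x_n\to x$ in $X_\tau$.
\end{itemize}
\end{lem}
\begin{proof}
For $x=(v,\pi)$ let $K_xw:=Rw+B(v,w)+\kappa{\bf 1}_{\Omega_+}|v|w$, so that $\Phi(x)=(\cA+K_x)x$. By Lemma \ref{mult}, $\cA+K_x$ is Fredholm of index zero at both levels $\sigma$ and $\tau$. Thus Lemma \ref{fred} gives (i). The Fredholm property also gives
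\[
\|x_n-x\|_{X_\tau}\le C\big(\|(\cA+K_x)(x_n-x)\|_{Y_\tau}+\|x_n-x\|_{X_\sigma}\big).
\]
With $x_n=(v_n,\pi_n)$ we have
\[
(\cA+K_x)(x_n-x)=\Phi(x_n)-\Phi(x)+((K_x-K_{x_n})v_n,0),
\]
and $K_{x_n}\to K_x$ in the norm of operators from $\cH_\tau$ to $H^{\tau-1}(M)$. Hence $\|x_n-x\|_{X_\tau}\le o(1)(1+\|x_n-x\|_{X_\tau})$, which proves (ii).
\end{proof}

\subsection{The exact range of existence and uniqueness for small data}
The conclusion of \cite[Theorem 5.2]{KMW} is the following property.
\begin{itemize}
\item[(S)] There are $\zeta,\eta,C>0$ such that, for all data of norm at most $\zeta$ in $\cY_s$, problem \eqref{P} has exactly one solution in $\cX_s$ with $\|u\|_{1+\tau}\le\eta$. It depends continuously on the data, and $\|(u,\pi)\|_{\cX_s}\le C\|(\tilde f_+,\tilde f_-,h,r)\|_{\cY_s}$.
\end{itemize}
For non-admissible $s$ we disprove (S) with smooth solutions. The result therefore does not depend on how the nonlinear terms are interpreted on the rest of $\cX_s$.

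\begin{thm}\label{small}
Let $m\ge2$, $s\in(0,1)$, $\mu>0$ and $k,\beta\in\R$. Let $V$ and $\cP$ be symmetric and non-negative. Then {\rm(S)} holds if and only if $s\ge(m-3)/2$ and Assumption \ref{K} is satisfied. If $s<(m-3)/2$, there are smooth solutions supported in $\Omega_-$ whose data and velocities tend to zero in $\cY_s$ and $\cH_\tau$, while the $H^\tau$ norms of their pressures tend to infinity.
\end{thm}
\begin{proof}
$\bullet$ {\bf Sufficiency.} We use the contraction argument of \cite{KMW}. Let $T(v)$ be the velocity component of $(\cA+R)^{-1}(F-B(v,v)-\kappa G(v),h)$. Theorem \ref{lin2} and Lemma \ref{mult} give, in any equivalent norm on $Z_\tau$,
\[
\|T(v)\|\le C(\|(F,h)\|_{Y_\tau}+\|v\|^2),\qquad \|T(v)-T(v')\|\le C(\|v\|+\|v'\|)\|v-v'\|.
\]
For small data, $T$ is a contraction of the closed ball of radius $\eta=1/(4C)$. Its fixed point depends continuously on the data and satisfies $\|v\|\le\frac43C\|(F,h)\|_{Y_\tau}$. The pressure is then estimated by Theorem \ref{lin2}.

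$\bullet$ {\bf Necessity of Assumption \ref{K}.} If $X\ne0$ violates it, then $(v,\pi)=(tX,0)$ solves the problem with $h=r=0$ and $\tilde f_\pm=O(t^2)$. This contradicts (S) as $t\to0$.

$\bullet$ {\bf Necessity of admissibility.} Let $\tau<(m-4)/2$, so that $m\ge4$. Write $x=(x',x'')\in\R^2\times\R^{m-2}$. Take non-zero $\varphi\in C_0^\infty(0,1)$ and $\chi\in C_0^\infty(\R^{m-2})$, and for $0<\lambda\le1$ put
\[
U_\lambda:=\chi(\lambda x'')\varphi(|x'|)(-x_2,x_1,0,\dots,0),\qquad
P_\lambda:=-\chi(\lambda x'')^2\int_{|x'|}^\infty t\varphi(t)^2\,dt .
\]
These are smooth and compactly supported. In the Euclidean metric, $\operatorname{div}U_\lambda=0$ and $U_\lambda\cdot\nabla U_\lambda+\nabla P_\lambda=(0,\nabla''P_\lambda)$. In homogeneous Sobolev norms,
\[
\frac{\|\nabla''P_\lambda\|^2_{\dot H^{\tau-1}}}{\|P_\lambda\|^2_{\dot H^\tau}}
=\frac{\int\lambda^2|\xi''|^2(|\xi'|^2+\lambda^2|\xi''|^2)^{\tau-1}|\widehat P_1|^2\,d\xi}{\int(|\xi'|^2+\lambda^2|\xi''|^2)^{\tau}|\widehat P_1|^2\,d\xi}\longrightarrow0\qquad(\lambda\to0),
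\]
because both integrands are dominated by the integrable function $(|\xi'|^{2\tau}+|\xi|^{2\tau})|\widehat P_1|^2$. Given $n$, we can thus choose $(U,P)=(cU_\lambda,c^2P_\lambda)$ with $\|P\|_{\dot H^\tau}\ge n$ and $\|\nabla''P\|_{\dot H^{\tau-1}}\le1/n$.

Take coordinates centred in $\Omega_-$ with $g_{ij}(0)=\delta_{ij}$. After replacing $x_1$ by $\int_0^{x_1}\sqrt{\det g}\,dx_1$, we also have $\det g\equiv1$. For small $\varepsilon$ let
\[
u_\varepsilon:=\Lambda U(\cdot/\varepsilon),\qquad\pi_\varepsilon:=\Lambda^2P(\cdot/\varepsilon),\qquad\Lambda^2:=\varepsilon^{\tau-m/2}.
\]
Then $\delta u_\varepsilon=0$ and $\|u_\varepsilon\|_{1+\tau}=O(\varepsilon^{(m-4-2\tau)/4})\to0$. Also $\liminf\|\pi_\varepsilon\|_\tau\ge n/C$, with $C$ depending only on the chart and on $\tau$. The pair solves \eqref{P} with $\tilde f_+=0$, $h=r=0$ and
\[
\tilde f_-={\bf L}u_\varepsilon+\Lambda^2\varepsilon^{-1}\big((0,\nabla''P)+\varepsilon E_\varepsilon\big)(\cdot/\varepsilon).
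\]
The fields $E_\varepsilon$ come from the Christoffel symbols and from $g^{ij}-\delta_{ij}$. They are uniformly bounded and have a common compact support, so they are bounded in $\dot H^{\tau-1}$, since $0<1-\tau<m/2$. Hence $\limsup\|\tilde f_-\|_{\tau-1}\le C/n$. A diagonal sequence has the stated properties, and it contradicts (S).
\end{proof}

\subsection{Existence for arbitrary data}
From now on $V$ and $\cP$ are arbitrary $L^\infty$ fields. We first reduce \eqref{Phi} to an equation in $W_0$. Let $\kappa>0$, let $\tau\le0$ be admissible, and let $\rho$ range over a fixed bounded interval.

By Theorem \ref{lin} and the contraction argument above, there is $\varepsilon_0>0$ such that, for $\|y_0\|_{Y_\tau}<\varepsilon_0$, the equation
\[
\cA(z,q)+(B(z,z),0)=y_0
\]
has a solution $(z,q)\in X_\tau$ that depends continuously on $y_0$ and satisfies $\|z\|_{1+\tau}\le C\|y_0\|_{Y_\tau}$. It does not depend on $\kappa$. By Lemma \ref{mult} we may decrease $\varepsilon_0$ so that
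\begin{equation}\label{zsmall}
|\la B(z,w)+B(w,z),w\ra|\le\tfrac{c_0}8\|w\|_1^2,\qquad w\in W_0 .
\end{equation}
Given $y\in Y_\tau$, write $y=y_0+y_1$ with $\|y_0\|_{Y_\tau}<\varepsilon_0$ and $y_1=(F_1,h_1)\in Y_0$. Choose $H\in Z_0$ such that $[H]=h_1$ and
\begin{equation}\label{LH}
|\la B(w,H),w\ra|\le\tfrac{c_0}8\|w\|_1^2\quad\text{for all $w\in W_0$ that vanish in }\Omega_+ .
\end{equation}
By Lemma \ref{ext}(i) we can always take $H=0$ in $\Omega_-$, and then \eqref{LH} is trivial. For $w\in W_0$ put $U:=H+w$ and $v:=z+U$, and define $N(w)\in W_0'$ by
\[
N(w):=AU+B(z,U)+B(U,z)+B(U,U)+Rv+\kappa G(v)-F_1 .
\]
This is meaningful because $\cH_\tau\subset L^3(M)$, so that $G(v)\in L^{3/2}(M)\subset H^{-1}(M)$. We write $|\cdot|_3$ for the norm of $L^3(\Omega_+)$.

\begin{lem}\label{energy}
\begin{itemize}
\item[(i)] The velocities of the solutions of $\Phi(v,\pi)=y$ in $X_\tau$ are exactly the fields $z+H+w$ with $w\in W_0$ and $N(w)=0$.
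\item[(ii)] The map $w\mapsto N(w)-Aw-B(w,w)$ takes weakly convergent sequences to strongly convergent ones. If $\la N(w),w\ra\ge0$ on some sphere centred at $0$ in $W_0$, then $N$ has a zero.
\item[(iii)] There are an absolute constant $C_0$ and a constant $C_1$, independent of $\kappa$, $\rho$ and $y_0$, such that for all $w\in W_0$
\begin{equation}\label{key}
\la N(w),w\ra\ge\frac{c_0}2\|w\|_1^2+\frac\kappa2|w|_3^3+\la B(w,w),w\ra-C_0\kappa|z+H|_3^3-C_1(1+\kappa^{-2}).
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $\Phi(v,\pi)=y$ and $U:=v-z$. Subtracting the equation for $z$ gives
\[
(\cA+K)(U,\pi-q)=(F_1-Rv-\kappa G(v),h_1)\in Y_0,\qquad K:=B(z,\cdot)+B(\cdot,v).
\]
By Lemmas \ref{mult} and \ref{fred}, $U\in Z_0$. Thus $w:=U-H\in W_0$ and $N(w)=0$. Conversely, if $N(w)=0$, the Hodge decomposition supplies the pressure.

(ii) The first claim follows from Lemma \ref{mult} and the compactness of $R$ and of the embedding $H^1\subset L^3$. If $w_n\rightharpoonup w$, then $B(w_n,w_n)$ is bounded in $W_0'$ and converges to $B(w,w)$ on smooth fields. So $N$ is sequentially weakly continuous. Brouwer's theorem gives Galerkin solutions in the ball bounded by the given sphere, and a weak limit of them is a zero of $N$.

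(iii) We have
\[
\la N(w),w\ra=\la Aw+B(z,w)+B(w,z)+B(w,w)+\kappa G(v),w\ra+Q(w)+\ell(w),
\]
where $Q(w):=\la B(H,w)+B(w,H)+Rw,w\ra$. The functional $\ell\in W_0'$ is independent of $\kappa$ and bounded uniformly in $y_0$ and $\rho$. We claim that
\begin{equation}\label{Q}
|Q(w)|\le\tfrac{c_0}4\|w\|_1^2+C|w|_3^2 .
\end{equation}
Otherwise there are $w_n$ with $\|w_n\|_1=1$ and $|Q(w_n)|>\frac{c_0}4+n|w_n|_3^2$. The operators in $Q$ are compact, so a weak limit $w$ satisfies $\|w\|_1\le1$, $|Q(w)|\ge c_0/4$ and $w=0$ in $\Omega_+$. For such $w$ we have $Rw=0$ and, integrating by parts, $\la B(H,w),w\ra=0$. This contradicts \eqref{LH}. Since $Q$ is affine in $\rho$, \eqref{Q} is uniform on bounded intervals of $\rho$.

For vectors $p$ and $w$, Young's inequality gives
\[
|p+w|\la p+w,w\ra\ge|w|^3-2|p||w|^2-|p|^2|w|\ge\tfrac34|w|^3-C_0|p|^3 .
\]
We apply this with $p=z+H$. Moreover, $C|w|_3^2\le\frac\kappa4|w|_3^3+C'\kappa^{-2}$ and $|\ell(w)|\le\frac{c_0}8\|w\|_1^2+C'$. Together with \eqref{coer}, \eqref{zsmall} and \eqref{Q}, these bounds give \eqref{key}.
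\end{proof}

We can now prove the main existence result.

\begin{thm}\label{large}
Let $s\in(0,1)$ with $s\ge(m-3)/2$, let $\mu>0$, $k>0$ and $\beta=\mu^2$, and let $V$ and $\cP$ be arbitrary $L^\infty$ fields.
\begin{itemize}
\item[(i)] For all data in $\cY_s$, problem \eqref{P} has a solution in $\cX_s$.
\item[(ii)] The solutions whose data lie in a given compact subset of $\cY_s$ form a compact subset of $\cX_s$.
\item[(iii)] Suppose also that $V$ and $\cP$ are symmetric and non-negative and that Assumption \ref{K} holds. Then for small data the solution is unique in the whole of $\cX_s$.
\end{itemize}
\end{thm}
\begin{proof}
For (i) and (ii) we show that $\Phi:X_\tau\to Y_\tau$ is surjective and proper. By Lemma \ref{reg} we may assume that $\tau\le0$. Since $\rho=1$, \eqref{flux} gives $\la B(w,w),w\ra=0$ on $W_0$. The right-hand side of \eqref{key} is therefore positive on large spheres, and Lemma \ref{energy} gives surjectivity.

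Let $y^n:=\Phi(v_n,\pi_n)\to y$ in $Y_\tau$. Choose $y_1$ and $H$ for $y$ as above. For large $n$, let $z_n$ and $N_n$ correspond to the splitting $y^n=(y^n-y_1)+y_1$. Then $z_n\to z$ in $Z_\tau$, and $v_n=z_n+H+w_n$ with $N_n(w_n)=0$. By \eqref{key}, $(w_n)$ is bounded in $W_0$, so we may assume that $w_n\rightharpoonup w$.

Since $N_n\to N$ uniformly on bounded sets, $N(w_n)\to0$. By Lemma \ref{energy}(ii), $Aw_n+B(w_n,w_n)$ converges strongly in $W_0'$. Put $e_n:=w_n-w$. The operators $B(w,\cdot)$ and $B(\cdot,w)$ are compact, so $Ae_n+B(e_n,e_n)$ also converges strongly. Since $e_n\rightharpoonup0$,
\[
c_0\|e_n\|_1^2\le\la Ae_n+B(e_n,e_n),e_n\ra\to0 .
\]
Thus $v_n$ converges in $Z_\tau$, and by \eqref{Phi} $\pi_n$ converges in $H^\tau_*(M)$. This proves properness.

For (iii), let $\Phi(v,\pi)=0$. Then $v\in W_0$ by Lemma \ref{reg}, and $\la(A+R)v,v\ra+\kappa|v|_3^3=0$. As in \eqref{pos}, $(v,\pi)=0$. By properness, all solutions with sufficiently small data lie in the ball in which Theorem \ref{small} gives uniqueness.
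\end{proof}

\begin{thm}\label{general}
Let $s\in(0,1)$ with $s\ge(m-3)/2$, let $\mu>0$, and let $V$ and $\cP$ be arbitrary $L^\infty$ fields. Fix any data in $\cY_s$.
\begin{itemize}
\item[(i)] For each $k>0$, problem \eqref{P} has a solution in $\cX_s$ for all $\beta$ in a neighbourhood of $\mu^2$.
\item[(ii)] Suppose that $m=2$, or that $\la h,\nu\ra_{\Gamma'}=0$ for each component $\Gamma'$ of $\Gamma$. Then for each $\beta\in\R$ there is $k_0$ such that problem \eqref{P} has a solution in $\cX_s$ for all $k\ge k_0$.
\end{itemize}
\end{thm}
\begin{proof}
Again we may assume that $\tau\le0$. By \eqref{flux}, $|\la B(w,w),w\ra|\le C|\rho-1|\|w\|_1^3$. So the right-hand side of \eqref{key} is positive on a fixed large sphere when $\rho$ is close to $1$. This proves (i). We turn to (ii).

$\bullet$ {\bf The case $m\in\{2,3\}$.} The Gagliardo-Nirenberg inequality gives $\|w\|^2_{L^4(\Omega_+)}\le C|w|_3^{\vartheta}\|w\|_1^{2-\vartheta}$, with $\vartheta=\frac32$ for $m=2$ and $\vartheta=1$ for $m=3$. By \eqref{flux} and Young's inequality,
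\[
|\la B(w,w),w\ra|\le C|w|_3^\vartheta\|w\|_1^{3-\vartheta}\le\frac\kappa2|w|_3^3+C_2\kappa^{-(4-m)/2}\|w\|_1^3,
\]
where $C_2>0$ does not depend on $\kappa$ or on the data. On the sphere $\|w\|_1=c_0\kappa^{(4-m)/2}/(4C_2)$, inequality \eqref{key} yields
\[
\la N(w),w\ra\ge\frac{c_0^3}{64C_2^2}\,\kappa^{4-m}-C_0\kappa|z+H|_3^3-C_1(1+\kappa^{-2}).
\]
For $m=2$ this is positive when $\kappa$ is large.

For $m=3$, take $y_0$ so small that $C_0|z|_3^3<c_0^3/(64C_2^2)$. The flux conditions are finitely many continuous linear constraints, so we can require that $h_1$ satisfies them too. By Lemma \ref{ext}(ii) we can then choose $H$ with \eqref{LH} and $H=0$ in $\Omega_+$. The right-hand side is again positive for large $\kappa$. In both cases Lemma \ref{energy} gives a solution.

$\bullet$ {\bf The case $m=4$.} Now $\tau=0$. Take $y_0=0$, $z=0$ and, by Lemma \ref{ext}(ii), $H=0$ in $\Omega_+$. Let $\widetilde N(w)$ be obtained from $N(w)$ by replacing $\rho$, in the term $B(w,w)$ only, by
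\[
1+(\rho-1)\min\{1,\varepsilon/\|w\|_{H^1(\Omega_+)}\}.
\]
By \eqref{flux}, we can fix $\varepsilon>0$ so that this term contributes at most $\frac{c_0}4\|w\|^2_{H^1(\Omega_+)}$ in absolute value to $\la\widetilde N(w),w\ra$. For $\kappa\ge1$, \eqref{key} then gives
\[
\la\widetilde N(w),w\ra\ge\frac{c_0}4\|w\|_1^2+\frac\kappa2|w|_3^3-2C_1 .
\]
Let $W^-:=\{w\in W_0:w=0\text{ in }\Omega_+\}$. Choose increasing finite-dimensional subspaces of $W_0$ whose union is dense and contains a dense subset of $W^-$. The Galerkin equations for $\widetilde N$ have solutions $w_{\kappa,n}$, with $\|w_{\kappa,n}\|_1$ and $\kappa|w_{\kappa,n}|_3^3$ uniformly bounded.

Consider a sequence $w_j=w_{\kappa_j,n_j}\rightharpoonup w$ with $\kappa_j,n_j\to\infty$. Then $w\in W^-$. The terms containing $\kappa$ or $\rho$ vanish on test fields in $W^-$. We may therefore pass to the limit for such fields and then test with $w$, which gives $\la Aw,w\ra+Q(w)+\ell(w)=0$. On the other hand, $\la\widetilde N(w_j),w_j\ra=0$ gives
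\[
\la Aw_j,w_j\ra+Q(w_j)+\ell(w_j)\le\frac{c_0}4\|w_j\|^2_{H^1(\Omega_+)}\le\frac{c_0}4\|w_j-w\|_1^2 .
\]
Subtracting, we get $\la A(w_j-w),w_j-w\ra\le\frac{c_0}4\|w_j-w\|_1^2+o(1)$, so $w_j\to w$ strongly. It follows that $\|w_{\kappa,n}\|_{H^1(\Omega_+)}\le\varepsilon$ whenever $\kappa$ and $n$ are both large. These fields solve the Galerkin equations for $N$ itself, and a weak limit as $n\to\infty$ is a zero of $N$.
\end{proof}

\section{Necessity of the conditions $k>0$ and $\beta=\mu^2$}

In this section $s$ is admissible and $\mu>0$ is fixed.

\subsection{A family of manifolds without Killing fields}
Let $\alpha>0$ be a smooth, non-constant, $2$-periodic function on $\R$. For $j\in\mathbb N$ let $\mathbb T_j:=\R^{m-1}/j^{-1}\mathbb Z^{m-1}$ and
\[
M_j:=(\R\times\mathbb T_j)/\big((x,y)\sim(x+2,-y)\big),\qquad g=dx^2+\alpha(x)^2|dy|^2 .
\]
Take $\Omega_+=\{0<x<1\}$, $\Omega_-=\{1<x<2\}$ and $V=\cP=\Lambda\mathbb I$, with a constant $\Lambda>0$.

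The manifold $M_j$ has no non-trivial Killing field. Indeed, its scalar curvature is $-\frac{4(m-1)}m(\alpha^{m/2})''/\alpha^{m/2}$. This is not constant, because a positive periodic solution of $f''=cf$ is constant. Hence the lift of a Killing field to $\R\times\mathbb T_j$ is tangent to the tori over some interval of $x$. There the Killing equations force it to be $\sum c_i\partial_{y_i}$ with constant $c_i$, and then it has this form everywhere. Invariance under $(x,y)\mapsto(x+2,-y)$ gives $c_i=0$. So these examples meet the assumptions of \cite{KMW} on Killing fields, $\Omega_-$, $V$ and $\cP$.

Put $\omega:=\alpha^{m-1}$ and $e:=\omega^{-1}\partial_x$, so that $\delta e=0$. Define
\[
J:=\int_0^1\omega^{-2}dx,\qquad D:=\tfrac12\big(\omega(0)^{-2}-\omega(1)^{-2}\big).
\]
The ratio $D/J$ can be given any non-zero value, even with $\omega$ affine on $[1,2]$: first fix $\omega(0)$ and $\omega(1)$, then adjust $\omega$ inside $(0,1)$.

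On $M_1$ take $F=\frac\lambda2dx$ with $\lambda\in\R$, and consider $v=U_\pm e$ in $\Omega_\pm$ with constants $U_\pm$. Its jump $(U_+-U_-)e$ belongs to $H^s_\nu(\Gamma)$. The lift of $Av+Rv+B(v,v)+\kappa G(v)-F$ is invariant under translations of $y$ and under $y\mapsto-y$, so it has the form $\psi(x)dx$. Such a form is exact if and only if its pairing with $e$, which is $\int_0^2\psi\,dx$, vanishes. We have $\int_{\Omega_\pm}\la\nabla_ee,e\ra=\mp D$. Therefore $v$ is the velocity of a solution if and only if
\begin{equation}\label{scalar}
c_+U_++c_-U_-+\kappa J|U_+|U_+-D(\rho U_+^2-U_-^2)=\lambda .
\end{equation}
Here $c_\pm:=\la(A+R)({\bf 1}_{\Omega_\pm}e),e\ra$, and $c:=c_++c_-=\la(A+R)e,e\ra>0$.

\subsection{Counterexamples}

\begin{lem}\label{ray}
If $k\ne0$ and $\beta\ne\mu^2$, then for a suitable $\alpha$ and suitable smooth data the solution set on $M_1$ is unbounded.
\end{lem}
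\begin{proof}
Choose $\alpha$ with $(\rho-1)D=\kappa J$, and let $\xi:=c/(2D)$. For $U_+\ge0$ and $U_-=U_+-\xi$, the left-hand side of \eqref{scalar} equals
\[
(c-2D\xi)U_+-c_-\xi+D\xi^2=D\xi^2-c_-\xi .
\]
So every $U_+\ge0$ gives a solution for $h=\xi e$ and $\lambda=D\xi^2-c_-\xi$.
\end{proof}

\begin{lem}\label{cover}
If $k\ge0$ and $\beta\ne\mu^2$, then for suitable $\alpha$, $\Lambda$, $\lambda$ and $h=0$ there is no solution independent of $y$. For these data, either the solution set is empty on some $M_j$, or it is not compact on $M_1$.
\end{lem}
\begin{proof}
Choose $\omega$ affine on $[1,2]$ with $(\rho-1)D>\kappa J$. For $U_+=U_-$ the left-hand side of \eqref{scalar} is bounded above. Take $\lambda$ larger than its supremum.

A solution independent of $y$ lies in $X_0$ by Lemma \ref{reg}. Its velocity has the form $v=Ue+\sum w_i(x)\partial_{y_i}$, with $U$ constant, $w_i\in H^1_{\rm loc}(\R)$ and $w_i(x+2)=-w_i(x)$. Put $p:=\alpha^2w_i$, and let $b:=\rho$ in $\Omega_+$ and $b:=1$ in $\Omega_-$. Testing \eqref{Phi} with fields $\varphi(x)\partial_{y_i}$ gives
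\[
-(a\omega p')'+\tfrac2{m-1}(a\omega'p)'+bUp'+\big(\mu^{-1}\Lambda\,\mathfrak m+\kappa|v|{\bf 1}_{\Omega_+}\big)\omega p=0\quad\text{on }\R .
\]
Here $\mathfrak m$ is Lebesgue measure on $(0,1)+2\mathbb Z$ plus unit masses at the integers. Since $\omega$ is affine on $[1,2]$, the measure $(a\omega')'$ is bounded in absolute value by $C\mathfrak m$. So for $\Lambda$ large, depending only on $\omega$ and $\mu$ and fixed before $\lambda$, the total coefficient of $p$ is a non-negative measure.

An integrating factor turns the equation into $(Ep')'=p\,\mathfrak n$, with a function $E>0$ and a measure $\mathfrak n\ge0$. As $p$ is antiperiodic, it vanishes at some $x_0$ and at $x_0+2$. Multiplying by $p$ and integrating between these points gives $p=0$. Thus $v=Ue$, which contradicts the choice of $\lambda$.

Suppose that there is a solution on every $M_j$. Its lift under the Riemannian covering $M_1\to M_j$ is a solution on $M_1$ with period $1/j$ in each $y_i$. If the solution set on $M_1$ were compact, a subsequence of these lifts would converge to a solution independent of $y$.
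\end{proof}

\begin{lem}\label{neg}
If $k<0$, then for every $\beta$ and a suitable $\alpha$ the set of solutions with zero data on $M_1$ is unbounded.
\end{lem}
\begin{proof}
Let $\alpha$ be even about $x=\frac12$. Consider $v=w(x)\partial_{y_1}$ with $w$ even about $\frac12$ and odd about $\frac32$, so that $w(x+2)=-w(x)$. With $b$ as above, $B(v,v)=-b\alpha\alpha'w^2dx$. Its coefficient is $2$-periodic and odd about $\frac12$, so this form is exact and is absorbed by the pressure. The other terms of \eqref{Phi} have only a $y_1$ component. Their sum vanishes if $w$ is a critical point of
\[
I(w):=\frac12\mathcal Q(w)-\frac{|\kappa|}3\int_{1/2}^1\alpha^{m+2}|w|^3dx
\]
on $\{w\in H^1(\frac12,\frac32):w(\frac32)=0\}$, where
\[
\mathcal Q(w):=\int_{1/2}^{3/2}a\alpha^{m+1}w'^2dx+\frac\Lambda\mu\Big(\int_{1/2}^1\alpha^{m+1}w^2dx+\alpha(1)^{m+1}w(1)^2\Big).
\]
It suffices to find critical points on the $\mathcal Q$-orthogonal complement $\mathcal E$ of the functions that vanish on $[\frac12,1]$.

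On the infinite-dimensional space $\mathcal E$, the functional $I$ is even and $C^1$, and $I(0)=0$. It has a positive infimum on a small sphere, and it tends to $-\infty$ on each finite-dimensional subspace. It satisfies the Palais-Smale condition, because $I(w)-\frac13I'(w)w=\frac16\mathcal Q(w)$ and the derivative of the cubic term is compact. Under these hypotheses the symmetric mountain pass theorem \cite[Theorem 9.12]{Rab} gives an unbounded sequence of critical values. At a critical point, $I(w)=\frac{|\kappa|}6\int_{1/2}^1\alpha^{m+2}|w|^3dx$. So the velocities are unbounded in $L^3$, and hence in $\cH_\tau$.
\end{proof}

\begin{lem}\label{none}
Let $k=0$ and $\beta=\mu^2$. On the flat torus $\R^m/2\mathbb Z^m$ with $\Omega_+=\{0<x_1<1\}$ and $V=0$, there are a constant symmetric positive definite $\cP$ and smooth data for which \eqref{P} has no solution.
\end{lem}
\begin{proof}
Let $e_1,\dots,e_m$ be the standard basis, and put
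\[
\phi:=e_1+e_2,\qquad \cP:=\mu\begin{pmatrix}2&-1\\-1&1\end{pmatrix}\oplus\mu\mathbb I_{m-2},\qquad h:=-\la\nu,e_1\ra e_2,\qquad F:=\phi .
\]
A solution lies in $X_0$ by Lemma \ref{reg}. Since $\cP\phi=\mu e_1$, we have $\la(A+R)v,\phi\ra=\int_\Gamma\la\gamma_+v,e_1\ra$. Since $h$ is tangential and $\nu=\pm e_1$, integration by parts gives
\[
\la B(v,v),\phi\ra=\int_\Gamma\la\gamma_+v,\nu\ra\la h,\phi\ra=-\int_\Gamma\la\gamma_+v,e_1\ra .
\]
Testing \eqref{Phi} with $\phi$ thus yields $0=\la F,\phi\ra>0$, a contradiction.
\end{proof}

\subsection{Characterization of the coefficients}

\begin{thm}\label{iff}
Fix $m\ge2$, $s\in(0,1)$ with $s\ge(m-3)/2$, $\mu>0$ and $k,\beta\in\R$. The following are equivalent.
\begin{itemize}
\item[(a)] $k>0$ and $\beta=\mu^2$.
\item[(b)] For every $M$ of dimension $m$, all $\Omega_+$, $V$, $\cP$ and all data in $\cY_s$, the solutions of \eqref{P} form a non-empty compact subset of $\cX_s$.
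\item[(c)] Statement {\rm(b)} holds whenever $\Gamma$ and the data are smooth, $\Omega_-$ is connected, and $V\ge0$ and $\cP>0$ are smooth and symmetric.
\end{itemize}
If $k\ne0$ and {\rm(a)} fails, there is an example as in {\rm(c)}, on a manifold without non-trivial Killing fields, whose solution set is unbounded.
\end{thm}
\begin{proof}
Theorem \ref{large} shows that (a) implies (b), and (b) clearly implies (c). Suppose that (a) fails. If $k<0$, apply Lemma \ref{neg}. If $k>0$, then $\beta\ne\mu^2$ and Lemma \ref{ray} applies. If $k=0$, apply Lemma \ref{cover} when $\beta\ne\mu^2$ and Lemma \ref{none} when $\beta=\mu^2$.
\end{proof}

\begin{rem}\rm
Theorem \ref{large}(iii) also fails for every $\beta\ne\mu^2$. If $(\rho-1)D>\kappa J$, then $U_+=U_-=c/((\rho-1)D-\kappa J)$ satisfies \eqref{scalar} with $\lambda=0$. This is a non-zero solution with zero data.
\end{rem}

\appendix

\section{Regularity for the Stokes system with piecewise constant viscosity}

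The following proof adapts Savar\'e's method \cite{Sav} to divergence-free fields by means of the Piola transform. Under the hypotheses of \cite{KMW}, a corresponding result was obtained by layer potentials in \cite[Theorem 4.4]{KMW}.

\begin{lem}\label{savare}
Let $m\ge2$ and $|\tau|<\frac12$. Then $A:W_\tau\to(W_{-\tau})'$ is an isomorphism.
\end{lem}
\begin{proof}
For $\tau=0$ this follows from \eqref{coer}. Let $S:H^{-1}(M)\to W_0$ be the solution operator. It suffices to show that $S:H^{\tau-1}(M)\to H^{1+\tau}(M)$ is bounded for $0<\tau<\frac12$. Since $W_0$ is dense in $W_{-\tau}$, this gives the result for $\tau>0$. The case $\tau<0$ then follows by duality, because $A$ is symmetric.

Fix $x_0\in M$. As $\Gamma$ is Lipschitz and $a$ is constant on each side, there are a coordinate ball $O$ centred at $x_0$ and a basis $e_1,\dots,e_m$ of $\R^m$ such that $a$ is non-increasing in $O$ along each $e_i$. Let $0\le\chi\in C_0^\infty(O)$ equal $1$ near $x_0$. Let $\varphi_t$, $0\le t\le1$, be the flow of $\chi e_i$, with Riemannian Jacobian $J_t$. Then $a\circ\varphi_t\le a$ a.e. The Piola transform
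\[
(T_tv)\circ\varphi_t:=J_t^{-1}(D\varphi_t)v
\]
preserves $W_0$. In coordinates, $J_t^{-1}D\varphi_t=\mathbb I+O(t)$ in $C^1$. Hence $\|T_tv-v\|_0\le Ct\|v\|_1$, and
\[
J_t\,|\Def T_tv|^2\circ\varphi_t\le|\Def v|^2+Ct(|v|^2+|\nabla v|^2).
\]
Changing variables and using $a\circ\varphi_t\le a$, we get $\la AT_tv,T_tv\ra\le\la Av,v\ra+Ct\|v\|_1^2$. For $F\in L^2(M)$ and $v=SF$, it follows that
\[
c_0\|T_tv-v\|_1^2\le\la AT_tv,T_tv\ra-\la Av,v\ra-2\la F,T_tv-v\ra\le Ct\|F\|_0\|F\|_{-1}.
\]
Near $x_0$ and for small $t$, $T_tv$ is the translate $v(\cdot-te_i)$ times a factor that is $1+O(t)$ in $C^1$. So for a cut-off function $\psi$ supported near $x_0$, and for $0<t\le t_0$ with $t_0$ small,
\[
\|(\psi v)(\cdot-te_i)-\psi v\|^2_{H^1(\R^m)}\le Ct\|F\|_0\|F\|_{-1},\qquad i=1,\dots,m .
\]
Let $\Delta_j$ restrict the Fourier transform to $2^{j-1}\le|\xi|<2^j$ for $j\ge1$, and to $|\xi|<1$ for $j=0$. Plancherel's theorem with $t=t_02^{-j}$ gives
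\[
\|\Delta_j(\psi SF)\|^2_{H^1}\le C2^{-j}\|F\|_0\|F\|_{-1}.
\]
The left-hand side is also at most $C\|F\|_{-1}^2$.

Now write $F\in H^{\tau-1}(M)$ as the sum $\sum_{l\ge0}F_l$ of its dyadic spectral pieces for the Hodge Laplacian. Then $\|F_l\|_0\le C2^l\|F_l\|_{-1}$ and $\sum_l4^{l\tau}\|F_l\|_{-1}^2\le C\|F\|^2_{\tau-1}$. The two bounds above give
\[
2^{j\tau}\|\Delta_j(\psi SF)\|_{H^1}\le C\sum_l2^{(j-l)\tau}\min\{1,2^{(l-j)/2}\}\;2^{l\tau}\|F_l\|_{-1}.
\]
This convolution kernel is summable for $0<\tau<\frac12$. Young's inequality yields $\|\psi SF\|_{1+\tau}\le C\|F\|_{\tau-1}$, and a partition of unity completes the proof.
\end{proof}

\section{Divergence-free extensions of the velocity jump}

Part (i) below is a form of Bogovski\u\i's theorem, and part (ii) is a form of the Leray-Hopf construction; see \cite[Sections III.3, IX.4]{Galdi} for the Euclidean case.

\begin{lem}\label{ext}
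Let $m\le4$ and $h\in H^{1/2}_\nu(\Gamma)$.
\begin{itemize}
\item[(i)] There is $H\in Z_0$ with $[H]=h$ and $H=0$ in $\Omega_-$.
\item[(ii)] Suppose that $h$ has zero flux through each component of $\Gamma$, and let $\varepsilon>0$. Then there is $H\in Z_0$ with $[H]=h$ and $H=0$ in $\Omega_+$, such that $|\la B(w,H),w\ra|\le\varepsilon\|w\|_1^2$ for all $w\in W_0$ that vanish in $\Omega_+$.
\end{itemize}
\end{lem}
\begin{proof}
Let $O\subset M$ be a connected Lipschitz domain. Every $f\in L^2(O)$ with mean zero is a finite sum of functions with mean zero supported in Lipschitz coordinate subdomains of $O$. In coordinates, the equation $\delta v=f$ reads $\partial_j(\sqrt{\det g}\,v^j)=-\sqrt{\det g}\,f$. The Euclidean theorem \cite[Theorem III.3.1]{Galdi} therefore gives $v\in H_0^1(O)$ with $\delta v=f$. Consequently, each field in $H^{1/2}(\partial O)$ with zero total flux has a divergence-free $H^1$ extension to $O$. Taking $O=\Omega_+$ proves (i).

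For (ii), apply this to each component of $M\setminus\Gamma$ to get $E\in W_0$ with trace $-h$. Let $\mathcal D$ be the space of smooth divergence-free fields with compact support in $M\setminus\Gamma$. If a harmonic one-form $\varpi$ is orthogonal to $\mathcal D$, then $\varpi=dq_\pm$ in $\Omega_\pm$ by de Rham's theorem. Comparison with local primitives of $\varpi$ shows that $q_+-q_-$ is locally constant on $\Gamma$. Hence
\[
\la E,\varpi\ra_M=-\int_\Gamma(q_+-q_-)\la h,\nu\ra=0 .
\]
The harmonic forms have finite dimension, so the harmonic part of $E$ is that of an element of $\mathcal D$. After subtracting this element, we have $E=\delta\psi$ for a two-form $\psi\in H^2(M)$.

Let $\varepsilon'>0$, and write $\psi=\psi_0+\psi_1$ with $\|\psi_0\|_2\le\varepsilon'$ and $\psi_1$ smooth. Let $d_\Gamma$ be the distance to $\Gamma$. Smoothing the function $\min\{1,\max\{0,t\log(t/d_\Gamma)\}\}$ for small $t>0$, we obtain a smooth $\theta$ that equals $1$ near $\Gamma$ and satisfies $|\delta(\theta\psi_1)|\le\varepsilon'/d_\Gamma$. Put $H:=\delta(\psi_0+\theta\psi_1)$ in $\Omega_-$ and $H:=0$ in $\Omega_+$. Then $H\in Z_0$ and $[H]=h$. For $w$ as in the statement, integration by parts, the embedding $H^1\subset L^4$ and Hardy's inequality in $\Omega_-$ give
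\[
|\la B(w,H),w\ra|=\Big|\int_{\Omega_-}\la H,\nabla_ww\ra\Big|
\le\big(\|\delta\psi_0\|_{L^4}\|w\|_{L^4}+\varepsilon'\|w/d_\Gamma\|_{L^2}\big)\|w\|_1\le C\varepsilon'\|w\|_1^2 .
\]
It remains to take $\varepsilon'=\varepsilon/C$.
\end{proof}

\end{document}
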